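\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[citecolor=blue, urlcolor=blue, linkcolor=red, colorlinks=true]{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CP}{C_{\mathrm{PI}}}
\newcommand{\CL}{C_{\mathrm{LSI}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof for the infinite swapping algorithm]{A short proof of the Eyring-Kramers formulas for the infinite swapping algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

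\begin{abstract}
Menz, Schlichting, Tang and Wu proved an Eyring-Kramers bound for the Poincar\'e constant of the infinite swapping algorithm (isa), together with a bound for its log-Sobolev constant.
We give a short proof of both.
It compares the isa directly with one Langevin diffusion at the higher temperature, by splitting the state space into a ball around the global minimum and its complement.
The other critical points enter only at the end, through the classical formulas for one diffusion.
The same argument removes the factor $2N^2$ from the log-Sobolev estimate, where $N$ is the number of local minima.
\end{abstract}

\maketitle

\section{Introduction}

Let $H:\R^n\to\R$ be an energy landscape with several wells, and let $\nu^\tau=e^{-H/\tau}/Z^\tau$ be its Gibbs density at temperature $\tau$.
The over-damped Langevin dynamics needs a time exponential in $1/\tau$ to sample $\nu^\tau$.
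Parallel tempering shortens this time by running a cold and a hot particle, at temperatures $\tau_1<\tau_2$, and letting them trade places.
Dupuis, Liu, Plattner and Doll \cite{DLPD12} constructed its limit at infinite exchange rate, the infinite swapping algorithm (isa).
With
\[
\pi^+(x,y):=\nu^{\tau_1}(x)\nu^{\tau_2}(y),\qquad
\pi^-(x,y):=\nu^{\tau_2}(x)\nu^{\tau_1}(y),\qquad
a:=\frac{\tau_1\pi^++\tau_2\pi^-}{\pi^++\pi^-},
\]
the isa is the diffusion
\begin{equation}\label{e:isa}
\left\{\begin{aligned}
dX&=-\nabla H(X)\,dt+\sqrt{2a(X,Y)}\,dB_1,\\
dY&=-\nabla H(Y)\,dt+\sqrt{2a(Y,X)}\,dB_2,
\end{aligned}\right.
\end{equation}
driven by two independent Brownian motions.
It is reversible for $\mu:=\frac12(\pi^++\pi^-)$.

Menz, Schlichting, Tang and Wu \cite{MSTW22} showed that the isa crosses energy barriers at the rate of the hot particle.
They bound its Poincar\'e constant by the Eyring-Kramers expression for one diffusion at temperature $\tau_2$, plus a term that depends only on $\tau_2/\tau_1$, and they give a similar bound for the log-Sobolev constant.
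Their proof extends the method of \cite{MS14}.
It splits $\mu$ into $2N^2$ local measures, using the basins of a perturbed landscape with $N$ minima.
Lyapunov functions give local inequalities at both temperatures on the same basins.
The local means are then compared by transport and Gaussian approximation along paths in a graph on the $2N^2$ pieces, and the paths are examined case by case.

In this article we prove both theorems without that decomposition.
We bound the two constants of the isa by those of $\nu^{\tau_2}$, whatever the latter may be (Theorem~\ref{t:comp}).
Each bound rests on one observation.

For the Poincar\'e inequality, fix a small ball $B$ around the global minimum.
On $B$ the energy is convex, so the cold particle mixes quickly there.
Off $B$ the cold density is exponentially smaller than the hot density, so the Poincar\'e inequality of the hot particle can be used in its place at a negligible cost.
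The two regions are tied together by one estimate for averages over concentric balls.

For the log-Sobolev inequality, the Euclidean log-Sobolev inequality bounds the entropy of the cold particle by its Dirichlet form and its energy.
At every point $(x,y)$, the conditional mean energy of the cold particle is at most that of the hot particle.
The hot energy is in turn controlled by the log-Sobolev inequality for $\nu^{\tau_2}$.

The comparison is proved from textbook inequalities, and no lemma of \cite{MSTW22} is used.
To obtain explicit asymptotics we insert the Eyring-Kramers formulas for a single Langevin diffusion from \cite{MS14}; for the spectral gap they go back to \cite{BGK05,HKN04}.
The results of \cite{MSTW22} are stated in terms of these formulas, and their proof relies on the estimates of \cite{MS14} from which the formulas are derived.
Proposition~\ref{p:opt} shows that the one-particle Poincar\'e constant has to appear in any such result.

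Several of our ingredients have earlier sources.
Changing the two temperatures one at a time, through a state in which both particles are cold, is an idea of \cite[Section~3.4]{MSTW22}.
So is the radial computation that produces the dependence on $\tau_2/\tau_1$.
We carry it out for uniform measures on balls, where it becomes a classical potential estimate (compare \cite[Lemma~7.16]{GT01}).
Dong and Tong \cite{DT22} already used uniform measures on concentric balls in their study of replica exchange for mixtures.
Passing from the Euclidean log-Sobolev inequality to a defective one for a ground state measure is a standard device \cite{Ros76,DS84}, and Rothaus' lemma \cite{Rot85} removes the defect.
The tendency of the isa to give the higher temperature to the particle of higher energy is discussed in \cite{DDN18,MSTW22}.

Spectral gap bounds for parallel tempering at a finite exchange rate are found in \cite{WSH09,DT22,Son26,Rud26}.
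Among them, Rudzis \cite{Rud26} also compares with the hottest chain and avoids a partition of the state space, at the price of a multiplicative factor for each temperature.
These works concern the process that exchanges positions; see \cite{DM26} for its relation to the one that exchanges temperatures.
To our knowledge, \cite{MSTW22} contains the only previous proof of the Eyring-Kramers bounds for the isa.

\medskip
{\bf Organization of the paper:} Section~\ref{s:setting} fixes the notation and the assumptions and states the results. Section~\ref{s:proofs} contains all proofs.

\section{Setting and main results}\label{s:setting}

\subsection{Dirichlet forms and functional inequalities}

We identify measures with their densities and write $\nu(u):=\int u\,d\nu$.
For a probability measure $\nu$ let
\[
\var_\nu(u):=\nu(u^2)-\nu(u)^2,\qquad
\ent_\nu(u^2):=\nu(u^2\ln u^2)-\nu(u^2)\ln\nu(u^2).
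\]
The Dirichlet form of the Langevin dynamics at temperature $\tau$ is $\cE_{\nu^\tau}(u):=\tau\int|\nabla u|^2\,d\nu^\tau$.
For $k=1,2$ we abbreviate $\nu_k:=\nu^{\tau_k}$ and $\cE_k:=\cE_{\nu_k}$.
The Dirichlet form of the isa \eqref{e:isa} is $\cE_\mu:=\frac12(\cE_++\cE_-)$, where
\begin{align*}
\cE_+(f)&:=\int\bigl(\tau_1|\nabla_xf|^2+\tau_2|\nabla_yf|^2\bigr)\,d\pi^+,\\
\cE_-(f)&:=\int\bigl(\tau_2|\nabla_xf|^2+\tau_1|\nabla_yf|^2\bigr)\,d\pi^-.
\end{align*}
For $\nu=\nu^\tau$ or $\nu=\mu$, let $\CP(\nu),\CL(\nu)\in(0,\infty]$ be the smallest constants such that
\[
\var_\nu(f)\le\CP(\nu)\,\cE_\nu(f),\qquad
\ent_\nu(f^2)\le\CL(\nu)\,\cE_\nu(f)
\]
for all $f\in H^1(\nu)$.
In \cite{MSTW22} they are called $1/\rho$ and $2/\alpha$.
Since the densities are positive and continuous, $C_c^\infty$ is dense in $H^1(\nu)$.
By Fatou's lemma, upper bounds on the variance or the entropy therefore need only be proved on $C_c^\infty$.

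Throughout, $K>1$ is fixed and
\begin{equation}\label{e:temps}
0<K\tau_1\le\tau_2\le\tau_0,
\end{equation}
where $\tau_0\le1/e$ is small enough.
The number $\tau_0$ and the positive constants $C$ and $\kappa$ depend only on $H$, $n$ and $K$.
The value of $C$ may change from line to line.
No lower bound is imposed on $\tau_1$.

\subsection{Growth and nondegeneracy assumptions}

The following three hypotheses are those of \cite{MSTW22}.
A Morse function is one whose Hessian is invertible at each critical point.

\begin{assump}[PI]\label{a:PI}
The energy $H\in C^3(\R^n)$ is a nonnegative Morse function with
\[
\liminf_{|x|\to\infty}|\nabla H|>0,\qquad
\liminf_{|x|\to\infty}\bigl(|\nabla H|^2-\Delta H\bigr)>-\infty.
\]
\end{assump}

\begin{assump}[LSI]\label{a:LSI}
The energy $H\in C^3(\R^n)$ is a nonnegative Morse function, $\nabla^2H$ is bounded from below, and
\[
\liminf_{|x|\to\infty}\frac{|\nabla H|^2-\Delta H}{|x|^2}>0.
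\]
\end{assump}

Assumption~\ref{a:LSI} implies Assumption~\ref{a:PI}, since it bounds $\Delta H$ from below.
Under either one, $H$ has finitely many local minima $m_1,\dots,m_N$.
The saddle height of two minima is the infimum, over paths joining them, of the maximum of $H$ on the path.

\begin{assump}[Nondegeneracy]\label{a:nd}
The point $m_1$ is the only global minimum, and $H(m_1)=0$.
For $i\neq j$, the saddle height of $m_i$ and $m_j$ is attained at a unique critical point $s_{ij}$, at which the Hessian has exactly one negative eigenvalue $\lambda^-(s_{ij})$.
Among the barriers $H(s_{i1})-H(m_i)$ with $i\ne1$, the one with $i=p$ is strictly the largest.
\end{assump}

We translate so that $m_1=0$.
The comparison theorem needs much less than the above, namely the following two conditions.
\begin{enumerate}[label=(H\arabic*), itemsep=3pt]
\item\label{H1} $H\in C^2(\R^n)$, $H(0)=0$, $\nabla^2H(0)$ is positive definite, $\inf_{|x|\ge r}H>0$ for every $r>0$, and $Z^1=\int e^{-H}dx<\infty$.
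\item\label{H2} $\sup_{\R^n}\bigl(\Delta H-|\nabla H|^2\bigr)<\infty$.
\end{enumerate}

\begin{remark}\label{r:assump}
Assumptions~\ref{a:PI} and~\ref{a:nd} imply \ref{H1} and \ref{H2}.
Indeed, $|\nabla H|\ge c>0$ outside some ball $\{|x|\le r\}$.
Because $H\ge0$, the curve of steepest descent from any $x$ must reach that ball, whence $H(x)\ge c(|x|-r)$.
This growth and the uniqueness and nondegeneracy of the global minimum give \ref{H1}.
Condition \ref{H2} follows from the second limit in Assumption~\ref{a:PI} and continuity.
\end{remark}

\subsection{The Eyring-Kramers formulas}

Put $\omega(\tau):=\sqrt\tau\,|\ln\tau|^{3/2}$ and
\[
T_\tau:=\frac{2\pi\sqrt{|\det\nabla^2H(s_{p1})|}}{|\lambda^-(s_{p1})|\sqrt{\det\nabla^2H(m_p)}}\,
\exp\biggl(\frac{H(s_{p1})-H(m_p)}{\tau}\biggr).
\]
The symbol $1/\rho^\tau$ of \cite{MSTW22} stands for $(1+O(\omega(\tau)))\,T_\tau$.
We first recall the result for one particle.

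\begin{theorem}[{\cite[Corollaries 2.15, 2.17 and 2.18]{MS14}}]\label{t:MS}
Let $\tau\le\tau_0$ and let Assumption~\ref{a:nd} hold.
Under Assumption~\ref{a:PI} and Assumption~\ref{a:LSI}, respectively,
\[
\CP(\nu^\tau)\le\bigl(1+C\omega(\tau)\bigr)T_\tau,\qquad
\CL(\nu^\tau)\le\bigl(1+C\omega(\tau)\bigr)\frac{H(m_p)}{\tau}\,T_\tau.
\]
\end{theorem}

In the second bound, a constant added to $H(m_p)/\tau$ has been absorbed in the error factor.
The dependence of the isa on the ratio of the temperatures is described by
\[
\Phi_n(t):=\begin{cases}1&\text{if }n=1,\\ 1+\ln t&\text{if }n=2,\\ 1+t^{(n-2)/2}&\text{if }n\ge3.\end{cases}
\]
We shall prove the following two theorems for all temperatures satisfying \eqref{e:temps}.

\begin{theorem}[Poincar\'e constant of the isa]\label{t:PI}
Under Assumptions~\ref{a:PI} and~\ref{a:nd},
\[
\CP(\mu)\le\bigl(1+C\omega(\tau_2)\bigr)T_{\tau_2}+C\,\Phi_n\Bigl(\frac{\tau_2}{\tau_1}\Bigr).
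\]
\end{theorem}

\begin{theorem}[Log-Sobolev constant of the isa]\label{t:LSI}
Under Assumptions~\ref{a:LSI} and~\ref{a:nd},
\[
\CL(\mu)\le\bigl(1+C\omega(\tau_2)\bigr)\biggl(\frac{H(m_p)}{\tau_1}+\frac{H(m_p)}{\tau_2}\biggr)T_{\tau_2}
+C\,\frac{\tau_2|\ln\tau_2|}{\tau_1}\,\Phi_n\Bigl(\frac{\tau_2}{\tau_1}\Bigr).
\]
\end{theorem}

Theorem~\ref{t:PI} is \cite[Theorem~2.8]{MSTW22}.
Theorem~\ref{t:LSI} implies \cite[Theorem~2.9]{MSTW22}, in which the first term carries an extra factor $2N^2$ and the second lacks the small factor $\tau_2|\ln\tau_2|$.
(The one-dimensional lower bound of \cite[Proposition~2.14]{MSTW22} is proved up to a constant factor, so it is consistent with this improvement.)
Both theorems come from the next one, which makes no reference to saddles or to other local minima.

\begin{theorem}[Comparison with the hot particle]\label{t:comp}
Assume \ref{H1} and \eqref{e:temps}.
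Write $P:=\CP(\nu_2)$, $L:=\CL(\nu_2)$ and $\Phi:=\Phi_n(\tau_2/\tau_1)$.
Then
\begin{equation}\label{e:compPI}
\CP(\mu)\le\bigl(1+Ce^{-\kappa/\tau_2}\bigr)P+C\Phi.
\end{equation}
If \ref{H2} holds as well, then
\begin{equation}\label{e:compLSI}
\CL(\mu)\le\Bigl(1+\frac{\tau_2}{\tau_1}\Bigr)\frac{L}{1-\tau_2}+C\,\frac{\tau_2|\ln\tau_2|}{\tau_1}\,(P+\Phi).
\end{equation}
\end{theorem}

\subsection{Optimality of the Poincar\'e constant}

The leading term of Theorem~\ref{t:PI} was shown in \cite[Proposition~2.13]{MSTW22} to be sharp for a double well on the line.
Our lemmas give a lower bound in every dimension.
It is not needed for the theorems above.

\begin{proposition}\label{p:opt}
Under \ref{H1} and \eqref{e:temps},
\[
\sqrt P\le\bigl(1+C\sqrt{\tau_2}\bigr)\sqrt{\CP(\mu)}+C.
\]
\end{proposition}

Together with \eqref{e:compPI}, this gives $\CP(\mu)/\CP(\nu_2)\to1$ as $\tau_2\to0$, provided that $P$ is finite and $\Phi/P\to0$.

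\section{Proofs}\label{s:proofs}

We use four standard facts.
\begin{enumerate}[label=(F\arabic*), itemsep=3pt]
\item\label{F1} \emph{Brascamp-Lieb inequality} \cite{BL76}.
If $\nabla^2V\ge\lambda\operatorname{Id}$ on a ball, with $\lambda>0$, then the probability measure $\nu\propto e^{-V}$ on that ball satisfies $\var_\nu(u)\le\lambda^{-1}\nu(|\nabla u|^2)$.
\item\label{F2} \emph{Euclidean log-Sobolev inequality} \cite[Theorem~8.14]{LL01}.
For $\tau>0$ and $v\in H^1(\R^n)$ with $\int v^2dx=1$,
\[
\int v^2\ln v^2\,dx\le\tau\int|\nabla v|^2\,dx-\frac n2\ln(\pi e^2\tau).
\]
\item\label{F3} \emph{Entropy inequality and tensorization} \cite[Section~5.1]{Led01}.
For probability measures $\nu$ and $\nu'$,
\begin{align*}
\nu(Wu^2)&\le\ent_\nu(u^2)+\nu(u^2)\ln\nu(e^W),\\
\ent_{\nu\otimes\nu'}(f^2)&\le\int\ent_\nu\bigl(f^2(\cdot,y)\bigr)\,d\nu'(y)+\int\ent_{\nu'}\bigl(f^2(x,\cdot)\bigr)\,d\nu(x).
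\end{align*}
\item\label{F4} \emph{Rothaus' lemma} \cite{Rot85}, \cite[Lemma~5.1.4]{BGL14}.
For a probability measure $\nu$ and $f\in L^2(\nu)$,
\[
\ent_\nu(f^2)\le\ent_\nu\bigl((f-\nu(f))^2\bigr)+2\var_\nu(f).
\]
\end{enumerate}

\subsection{Proof of Theorems~\ref{t:PI}, \ref{t:LSI} and~\ref{t:comp}}\label{s:main}

Assume \ref{H1}.
We may suppose that $P<\infty$, and for \eqref{e:compLSI} also that $L<\infty$.
Let $B_r$ be the ball of radius $r$ around $0$.
Fix $B:=B_{r_0}$ so small that $\lambda\operatorname{Id}\le\nabla^2H\le\Lambda\operatorname{Id}$ on $B$ for some $\Lambda\ge\lambda>0$, and take $\tau_0\le r_0^2$.
For $k=1,2$, let $\gamma_k$ be the uniform probability measure on $B_{\sqrt{\tau_k}}\subset B$.
Set
\[
\delta:=\inf_{B^c}H>0,\qquad
\kappa:=\frac\delta2\Bigl(1-\frac1K\Bigr),\qquad
\eps:=e^{-\kappa/\tau_2},\qquad
R:=\Phi+\eps P\ge1.
\]
We need three lemmas about one particle.
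In each of them $u\in C_c^\infty(\R^n)$.
They are proved in Sections~\ref{s:local}--\ref{s:energy}.

\begin{lemma}[Inside and outside the ball]\label{l:local}
For $k=1,2$ we have
\begin{gather}
C^{-1}\tau_k^{n/2}\le Z^{\tau_k}\le C\tau_k^{n/2},\qquad \gamma_k\le C\nu_k,\label{e:Z}\\
\nu_2(B^c)\le C\eps,\qquad \nu_1\le C\eps\,\nu_2\ \text{ on }B^c,\label{e:out}\\
\int_B\bigl(u-\gamma_k(u)\bigr)^2\,d\nu_k\le C\,\cE_k(u).\label{e:in}
\end{gather}
\end{lemma}

\begin{lemma}[Mean-difference estimate]\label{l:mean}
We have $\bigl(\nu_2(u)-\gamma_1(u)\bigr)^2\le CR\,\cE_2(u)$.
\end{lemma}

\begin{lemma}[Entropy and energy]\label{l:energy}
If \ref{H2} holds, then
\begin{align}
\ent_{\nu_1}(u^2)&\le\cE_1(u)+\frac1{\tau_1}\nu_1(Hu^2)+C\nu_1(u^2),\label{e:cold}\\
\nu_2(Hu^2)&\le\frac{\tau_2L}{1-\tau_2}\,\cE_2(u)+C\tau_2|\ln\tau_2|\,\nu_2(u^2).\label{e:hot}
\end{align}
\end{lemma}

\begin{proof}[Proof of \eqref{e:compPI}]
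Let $f\in C_c^\infty(\R^n\times\R^n)$, and define
\[
g(x):=\nu_2\bigl(f(x,\cdot)\bigr),\qquad
h(x):=\gamma_1\bigl(f(x,\cdot)\bigr),\qquad
c:=\gamma_1(h)=(\gamma_1\otimes\gamma_1)(f).
\]
Then
\begin{equation}\label{e:three}
\cE_1(g)\le\cE_+(f),\qquad
\cE_2(h)\le C\cE_-(f),\qquad
\int(g-h)^2\,d\nu_1\le CR\,\cE_+(f).
\end{equation}
The first two bounds are Jensen's inequality, with $\gamma_1\le C\nu_1$ in the second.
The third is Lemma~\ref{l:mean} for $u=f(x,\cdot)$, integrated against $\nu_1$.

On $B$, write $g-c=(g-\gamma_1(g))+\gamma_1(g-h)$.
By \eqref{e:in} and $\gamma_1\le C\nu_1$,
\[
\int_B(g-c)^2\,d\nu_1\le C\cE_1(g)+C\int(g-h)^2\,d\nu_1.
\]
On $B^c$, write $g-c=(g-h)+(h-c)$.
By \eqref{e:out},
\[
\int_{B^c}(g-c)^2\,d\nu_1\le2\int(g-h)^2\,d\nu_1+C\eps\int(h-c)^2\,d\nu_2,
\]
and Lemma~\ref{l:mean} gives
\[
\int(h-c)^2\,d\nu_2=\var_{\nu_2}(h)+\bigl(\nu_2(h)-\gamma_1(h)\bigr)^2\le(P+CR)\,\cE_2(h).
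\]
Since $\eps P\le R$ and $\eps\le1\le R$, these bounds and \eqref{e:three} yield $\int(g-c)^2\,d\nu_1\le CR\,\cE_\mu(f)$.
Hence
\[
\int(f-c)^2\,d\pi^+=\int\var_{\nu_2}\bigl(f(x,\cdot)\bigr)\,d\nu_1(x)+\int(g-c)^2\,d\nu_1
\le P\,\cE_+(f)+CR\,\cE_\mu(f).
\]
Exchanging $x$ and $y$ does not change $c$, so the same bound holds with $\pi^-$ and $\cE_-$ in place of $\pi^+$ and $\cE_+$.
Averaging the two, we get
\[
\var_\mu(f)\le\int(f-c)^2\,d\mu\le(P+CR)\,\cE_\mu(f),
\]
which is \eqref{e:compPI}.
\end{proof}

\begin{proof}[Proof of \eqref{e:compLSI}]
Let $f\in C_c^\infty(\R^n\times\R^n)$ with $\mu(f^2)=1$.
As $\pi^\pm(f^2)\le2$, we have
\[
\ent_\mu(f^2)\le\tfrac12\ent_{\pi^+}(f^2)+\tfrac12\ent_{\pi^-}(f^2)+\ln2.
\]
Tensorize each entropy on the right by \ref{F3}.
Use \eqref{e:cold} in the cold variable and the log-Sobolev inequality for $\nu_2$ in the hot variable.
This gives
\begin{equation}\label{e:ent1}
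\ent_\mu(f^2)\le(1+L)\,\cE_\mu(f)+C+\frac1{2\tau_1}\int f^2\bigl(H(x)\pi^++H(y)\pi^-\bigr)\,dx\,dy.
\end{equation}
Now $\ln(\pi^+/\pi^-)=-(\tau_1^{-1}-\tau_2^{-1})(H(x)-H(y))$, so that $(H(x)-H(y))(\pi^+-\pi^-)\le0$.
In other words,
\[
H(x)\pi^++H(y)\pi^-\le H(y)\pi^++H(x)\pi^-\qquad\text{on }\R^n\times\R^n.
\]
On the right, $H$ is evaluated at the hot variable in both terms.
We can therefore apply \eqref{e:hot} in that variable, and \eqref{e:ent1} becomes
\begin{equation}\label{e:defective}
\ent_\mu(f^2)\le A\,\cE_\mu(f)+D\,\mu(f^2),
\end{equation}
where
\[
A:=1+L+\frac{\tau_2}{\tau_1}\frac{L}{1-\tau_2},\qquad D:=C\,\frac{\tau_2|\ln\tau_2|}{\tau_1}.
\]
Here we used $\tau_2|\ln\tau_2|\ge\tau_1$ to absorb the constant in \eqref{e:ent1}.
By homogeneity and density, \eqref{e:defective} holds on all of $H^1(\mu)$.
Applying it to $f-\mu(f)$ and using \ref{F4}, we obtain $\CL(\mu)\le A+(D+2)\,\CP(\mu)$.
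Since $\CP(\mu)\le C(P+\Phi)$ by \eqref{e:compPI}, and $\Phi\ge1$, this proves \eqref{e:compLSI}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:PI} and~\ref{t:LSI}]
Theorem~\ref{t:comp} applies by Remark~\ref{r:assump}.
Insert the bounds on $P$ and $L$ from Theorem~\ref{t:MS}.
The quantities $e^{-\kappa/\tau_2}$, $\tau_2$ and $\tau_2|\ln\tau_2|$ are all at most $C\omega(\tau_2)$.
Thus \eqref{e:compPI} gives Theorem~\ref{t:PI}.
In \eqref{e:compLSI}, the term containing $P$ is at most $C\omega(\tau_2)H(m_p)T_{\tau_2}/\tau_1$, because $H(m_p)>0$.
This gives Theorem~\ref{t:LSI}.
\end{proof}

\subsection{Proof of Lemma~\ref{l:local}}\label{s:local}

On $B$ we have $\frac\lambda2|x|^2\le H(x)\le\frac\Lambda2|x|^2$.
For $\tau\le\tau_0$ it follows that
\[
\int_Be^{-H/\tau}dx\le C\tau^{n/2},\qquad
e^{-H/\tau}\ge e^{-\Lambda/2}\ \text{ on }B_{\sqrt\tau}.
\]
Moreover,
\[
\int_{B^c}e^{-H/\tau}dx\le e^{-\delta(1/\tau-1)}Z^1\le Ce^{-\delta/\tau}.
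\]
These three bounds give \eqref{e:Z}, and also $\nu_2(B^c)\le C\tau_2^{-n/2}e^{-\delta/\tau_2}\le C\eps$.
Since $\tau_1^{-1}-\tau_2^{-1}\ge(1-1/K)\tau_1^{-1}$, on $B^c$ we have
\begin{equation}\label{e:ratio}
\frac{\nu_1}{\nu_2}=\frac{Z^{\tau_2}}{Z^{\tau_1}}\,e^{-(\tau_1^{-1}-\tau_2^{-1})H}
\le C\tau_1^{-n/2}e^{-2\kappa/\tau_1}\le Ce^{-\kappa/\tau_1}\le C\eps.
\end{equation}
This proves \eqref{e:out}.

For \eqref{e:in}, let $\nu$ be $\nu_k$ conditioned on $B$.
Then $\gamma_k\le C\nu$, so Jensen's inequality and \ref{F1} give
\[
\int\bigl(u-\gamma_k(u)\bigr)^2d\nu=\var_\nu(u)+\bigl(\gamma_k(u-\nu(u))\bigr)^2
\le C\var_\nu(u)\le C\tau_k\,\nu(|\nabla u|^2).
\]
It remains to multiply by $\nu_k(B)$.\qed

\subsection{Proof of Lemma~\ref{l:mean}}\label{s:mean}

We pass from $\nu_2$ to $\gamma_2$, and then from $\gamma_2$ to $\gamma_1$.
For the first step we use the identity
\[
\nu_2(B)\bigl(\nu_2(u)-\gamma_2(u)\bigr)=\int_B\bigl(u-\gamma_2(u)\bigr)\,d\nu_2+\int_{B^c}\bigl(u-\nu_2(u)\bigr)\,d\nu_2.
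\]
By \eqref{e:Z}, $\nu_2(B)\ge1/C$.
The Cauchy-Schwarz inequality, \eqref{e:in} and \eqref{e:out} now give
\begin{equation}\label{e:step1}
\bigl(\nu_2(u)-\gamma_2(u)\bigr)^2\le C\cE_2(u)+C\eps\var_{\nu_2}(u)\le C(1+\eps P)\,\cE_2(u).
\end{equation}

For the second step put $r_k:=\sqrt{\tau_k}$, and let $M(s):=|B_1|^{-1}\int_{B_1}u(sz)\,dz$ be the average of $u$ over $B_s$.
Then $M'(s)=|B_1|^{-1}s^{-n-1}\int_{B_s}x\cdot\nabla u\,dx$.
Integrating over $r_1\le s\le r_2$ and using Fubini's theorem, we find
\[
|\gamma_2(u)-\gamma_1(u)|\le C\int_{B_{r_2}}\max(|x|,r_1)^{1-n}\,|\nabla u|\,dx.
\]
In polar coordinates,
\[
\int_{B_{r_2}}\max(|x|,r_1)^{2-2n}\,dx=|B_1|\Bigl(r_1^{2-n}+n\int_{r_1}^{r_2}s^{1-n}\,ds\Bigr)\le Cr_2^{2-n}\,\Phi.
\]
By the Cauchy-Schwarz inequality and $\gamma_2\le C\nu_2$,
\[
\bigl(\gamma_2(u)-\gamma_1(u)\bigr)^2\le C\Phi\,r_2^{2-n}\int_{B_{r_2}}|\nabla u|^2\,dx
\le C\Phi\,\tau_2\,\gamma_2(|\nabla u|^2)\le C\Phi\,\cE_2(u).
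\]
Combining this with \eqref{e:step1} proves the lemma.\qed

\subsection{Proof of Lemma~\ref{l:energy}}\label{s:energy}

For \eqref{e:cold} we may assume $\nu_1(u^2)=1$.
Let $v:=u\sqrt{\nu_1}$.
Expanding the square and integrating by parts, we get
\[
\tau_1\int|\nabla v|^2\,dx=\cE_1(u)+\int\Bigl(\frac12\Delta H-\frac1{4\tau_1}|\nabla H|^2\Bigr)u^2\,d\nu_1\le\cE_1(u)+C,
\]
where the inequality follows from \ref{H2} and $\tau_1\le\frac12$.
Since $u^2=v^2e^{H/\tau_1}Z^{\tau_1}$, fact \ref{F2} yields
\begin{align*}
\ent_{\nu_1}(u^2)&=\int v^2\ln v^2\,dx+\frac1{\tau_1}\nu_1(Hu^2)+\ln Z^{\tau_1}\\
&\le\cE_1(u)+C+\frac1{\tau_1}\nu_1(Hu^2)+\ln\bigl(\tau_1^{-n/2}Z^{\tau_1}\bigr).
\end{align*}
The last term is bounded by \eqref{e:Z}, and \eqref{e:cold} follows.

For \eqref{e:hot}, take $W:=(\tau_2^{-1}-1)H$ in \ref{F3}.
By \eqref{e:Z}, $\nu_2(e^W)=Z^1/Z^{\tau_2}\le C\tau_2^{-n/2}$.
Therefore
\[
\frac{1-\tau_2}{\tau_2}\,\nu_2(Hu^2)\le\ent_{\nu_2}(u^2)+C|\ln\tau_2|\,\nu_2(u^2)\le L\,\cE_2(u)+C|\ln\tau_2|\,\nu_2(u^2),
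\]
which is \eqref{e:hot}.\qed

\subsection{Proof of Proposition~\ref{p:opt}}

Let $u\in C_c^\infty(\R^n)$ with $\cE_2(u)=1$.
We flatten $u$ near the origin.
Fix a smooth function $\chi:\R^n\to[0,1]$ that vanishes on $B_{r_0/2}$ and equals $1$ on $B^c$, and put $w:=\gamma_2(u)+\chi\,(u-\gamma_2(u))$.
By \eqref{e:in},
\[
\|w-u\|_{L^2(\nu_2)}\le C,\qquad \cE_2(w)^{1/2}\le1+C\sqrt{\tau_2}.
\]
The computation \eqref{e:ratio}, with $B_{r_0/2}$ in place of $B$, shows that $\nu_1\le C\tau_2\,\nu_2$ on the support of $\nabla w$.
Hence $\cE_1(w)\le C\tau_2\,\cE_2(w)$.
For $f(x,y):=w(x)$ we thus have
\[
\var_\mu(f)\ge\tfrac12\var_{\nu_2}(w),\qquad
\cE_\mu(f)=\tfrac12\bigl(\cE_1(w)+\cE_2(w)\bigr)\le\tfrac12\bigl(1+C\sqrt{\tau_2}\bigr)^2.
\]
Consequently,
\[
\var_{\nu_2}(u)^{1/2}\le\var_{\nu_2}(w)^{1/2}+C\le\bigl(1+C\sqrt{\tau_2}\bigr)\sqrt{\CP(\mu)}+C.
\]
Taking the supremum over $u$ completes the proof.\qed

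\end{document}
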